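\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\MHR}{\mathsf{MHR}}
\newcommand{\Anti}{\mathsf{Anti}}

\title{Bargaining over Multi-Buyer Mechanisms:\\
General Frontiers and Sharp Welfare Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller and $n$ buyers with i.i.d.\ values must agree on a truthful auction for one item. Babaioff, Chen, Chen and Feng (2026) described the Pareto frontier of this problem under hazard rate conditions, and bounded the welfare of the Kalai-Smorodinsky (KS) and Nash bargaining solutions. We remove the hazard rate conditions from the description and make the welfare bounds sharp.

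For regular anti-MHR distributions we find the exact worst-case welfare ratio of the Nash solution for every $n\ge2$. It is $1-(\gamma+o(1))/n^2$ with $\gamma\approx0.316$, where the earlier guarantee was $1-1/n$. We also find its exact ratio over general distributions, which is $(1+o(1))/\ln n$. For the KS solution we give bounds that are tight up to superpolynomially small errors. Its ratio is $\frac12+\frac{\ln\ln n+O(1)}{2\ln n}$ for regular and for MHR distributions, and $1-\frac1n+(1+o(1))\sqrt{2\ln n}/n^{3/2}$ for regular anti-MHR distributions. Over all anti-MHR distributions the KS solution guarantees exactly $1/2$ and the Nash solution exactly $n/(n+1)$. So the ranking of the two solutions under MHR is reversed under anti-MHR.
\end{abstract}

\section{Introduction}

The choice of an auction determines both how much welfare is created and who receives it. The second-price auction creates the most. The seller would often prefer to add a reserve price \citep{mye-81}, and the buyers would often prefer a lottery \citep{HR-08}. A platform that needs the consent of both sides must pick a compromise, and the compromise can destroy welfare in either of these two ways.

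\citet{BCCF-26} studied this problem for one item and $n$ i.i.d.\ buyers. They described the Pareto frontier of (seller revenue, buyers' surplus) pairs for distributions with a monotone hazard rate (MHR) and for anti-MHR distributions. They left general distributions open, and conjectured that much more complicated mechanisms might be needed there.

\begin{quote}
\textbf{(Question 1)} \emph{What do Pareto-optimal auctions look like when the hazard rate is not monotone?}
\end{quote}

They also studied three rules for selecting a point of the frontier: the KS solution \citep{KS-75}, the Nash solution among all $n+1$ traders \citep{nas-50}, and the cross-side Nash solution, which treats the buyers as one party. For regular anti-MHR distributions they proved that these obtain at least $\frac n{n+1}$, $\frac{n-1}n$ and $\frac{n-1}n$ of the optimal welfare, without matching examples. For MHR distributions they showed that the worst-case ratios tend to $\frac12$, $0$ and $\frac12$, without determining the rates.

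\begin{quote}
\textbf{(Question 2)} \emph{In a market with $n$ buyers, exactly how much welfare can each bargaining solution lose?}
\end{quote}

\subsection{Our Contributions and Techniques}

\xhdr{The frontier for general distributions (Section~\ref{sec:frontier}).}
No new mechanisms are needed. The second-price auction always cuts the frontier into two branches, and every extreme point is realized by an indirect Vickrey auction. As buyers' surplus grows along the first branch, the reserve falls and pooling recedes. Along the second there is no reserve and pooling spreads (Theorem~\ref{thm:frontier}).

\xhdr{Sharp welfare guarantees (Sections~\ref{sec:ks} and~\ref{sec:nash}).}
Our main results are Theorems~\ref{thm:ks} and~\ref{thm:nash}, summarized in Table~\ref{tab}. Every entry for the two Nash solutions comes from an exact formula. The formulas hold for all $n\ge2$, except that for the regular and MHR classes we require $n\geq4$ (Nash) or $n\ge7$ (cross-side Nash). For the KS solution the two entries $1/2$ are exact. In its other entries our upper and lower bounds differ by $n^{-\omega(1)}$, and we do not determine the exact value for small $n$.

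\begin{table}[t]
\centering\small
\caption{Worst-case fraction of the optimal welfare. Here $\gamma\approx0.316$. Rows marked ``earlier'' are from \citet{BCCF-26}.}
\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccc}
\toprule
\textbf{Class}&\textbf{KS}&\textbf{Nash}&\textbf{Cross-side Nash}\\
\midrule
General&$\frac12$&$\frac{1+o(1)}{\ln n}$&$\frac12$\\
\quad earlier&$\ge\frac12$&$o(1)$&$\ge\frac12$\\
\midrule
Regular; MHR&$\frac12+\frac{\ln\ln n+O(1)}{2\ln n}$&$\frac{1+o(1)}{\ln n}$&$\frac12+\frac{\ln\ln n+O(1)}{2\ln n}$\\
\quad earlier&$\frac12+o(1)$&$o(1)$&$\frac12+o(1)$\\
\midrule
Anti-MHR&$\frac12$&$\frac n{n+1}$&$\frac12$\\
\quad earlier&$\ge\frac12$&none&$\ge\frac12$\\
\midrule
Regular $\cap$ anti-MHR&$1-\frac1n+\frac{(1+o(1))\sqrt{2\ln n}}{n^{3/2}}$&$1-\frac{\gamma+o(1)}{n^2}$&$1-\frac{\gamma+o(1)}n$\\
\quad earlier&$\ge\frac n{n+1}$&$\ge1-\frac1n$&$\ge1-\frac1n$\\
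\bottomrule
\end{tabular}
\end{table}

The gains are large in small markets too. For two buyers with a regular anti-MHR distribution, the guarantees $2/3$, $1/2$, $1/2$ become about $0.89$, $0.94$, $0.90$.

The table also qualifies the conclusion of \citet{BCCF-26} that KS is the more robust solution. This is true over general and over MHR distributions. Over anti-MHR distributions, however, only the Nash solution is asymptotically efficient. If regularity is added, its worst-case loss is smaller than that of KS by a factor of order $n$.

Finally, with $\lceil\tau n\rceil$ units and MHR values, we find the exact large-market guarantee of the KS solution for every $\tau<1/e$ (Theorem~\ref{thm:multi}). It is strictly larger than the earlier bound.

\xhdr{Technique: the supporting line at the solution.}
The earlier guarantees compare a solution with a fixed auction or with a mixture of two. We work instead with the weight $\lambda$ for which the solution maximizes revenue plus $\lambda$ times surplus. If $\lambda>1$, we test this objective on second-price auctions among $1,2,\dots,n$ randomly chosen buyers. The $n$ tests combine into one inequality, which is an equality for a Beta distribution. If $\lambda<1$ and the distribution is regular, then $\lambda$ determines a tangent to the revenue curve at the reserve. The tangent bounds the welfare of the excluded buyers.

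\subsection{Related Work}

\xhdr{Pareto-efficient mechanism design.}
The closest work is \citet{BCCF-26}, and we know of no later improvement of its bounds. It builds on \citet{BFM-25}, who introduced KS-fairness for bilateral trade and proved a tight guarantee of $1/2$ there. Theorem~\ref{thm:frontier} uses the ironing method of \citet{mye-81} and \citet{HR-08}, and the nesting of ironed intervals proved in Appendix~B of \citet{BCCF-26}. Our contribution to it is the observation that convexity of the payoff set can replace their hazard rate arguments. \citet{DPPS-12} study the tradeoff between revenue and welfare. \citet{MSY-18} characterize welfare-optimal auctions under a cap on revenue, which corresponds to the buyers' branch.

\xhdr{Buyers' surplus and welfare.}
\citet{HR-08} showed that the optimal surplus is within a logarithmic factor of the optimal welfare. \citet{Ezra-26} bounds surplus by running VCG on uniformly random subsets and comparing consecutive subset sizes. Lemma~\ref{lem:buyer} uses the same kind of comparison, and we claim no novelty for its limit as $\lambda\to\infty$, a harmonic bound on surplus. What we need is the sharp inequality at every finite weight.

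\xhdr{Bargaining with incomplete information.}
\citet{LM-22} model bargaining under private information by mechanisms that maximize weighted payoffs, and study how the weights affect efficiency. In our setting the weight is determined by the bargaining solution and varies with the distribution. \citet{BFT-11} bound the welfare loss of fair solutions over abstract convex utility sets.

\section{Preliminaries}\label{sec:prelim}

\xhdr{Environment.}
A seller has one item and no cost. There are $n\ge2$ buyers with quasi-linear utilities and i.i.d.\ values from $F$. As in \citet{BCCF-26}, the support of $F$ is an interval with left end $v_L\ge0$, and only its right end may be an atom. We assume that $F$ is not a point mass and has finite mean, so that all benchmarks are positive and finite.

Let $v(q)$ be the value at quantile $q\in(0,1]$, with small quantiles corresponding to high values. We assume that $v$ is locally absolutely continuous, which is weaker than the differentiability assumed in the earlier paper. Put
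\[
R(q)=qv(q),\qquad h(q)=-qv'(q),\qquad \psi(q)=R'(q)=v(q)-h(q).
\]
These are the revenue curve, the inverse hazard rate and the virtual value. The finite mean gives $R(0^+)=0$ and makes $h$ integrable. The largest maximizer of $R$ is denoted $q_m$.

\xhdr{Mechanisms.}
Mechanisms are symmetric, feasible, Bayesian incentive compatible and interim individually rational. Payments are nonnegative and go to the seller. Write $\Pi$ for expected revenue, $U$ for the buyers' total expected surplus, and $W=\Pi+U$ for welfare. Their maxima are $\Pi^*$, $U^*$ and $\OPT$. Let
\[
X(q)=1-(1-q)^n,\qquad w(q)=X'(q)=n(1-q)^{n-1}.
\]
Let $y(q)$ be $n$ times the interim allocation, taken left-continuous, and let $b$ be $n$ times the utility of the lowest type. By \citet{mye-81} and \citet{bor-91}, a pair $(y,b)$ is implementable exactly when $y\geq0$ is non-increasing, $\int_0^qy\le X(q)$ for all $q$, and $0\le b\le v_Ly(1)$. Its payoffs are
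\begin{equation}\label{eq:payoffs}
\Pi=\int_0^1y\psi-b,\qquad U=\int_0^1yh+b.
\end{equation}
The set of payoff pairs is convex, and it is compact by Helly's selection theorem. Its undominated points form the \emph{Pareto frontier}. The second-price auction (SPA) has $y=w$ and $b=0$. We denote its payoffs by $(\Pi^+,U^+)$, so that $\Pi^++U^+=\OPT$.

\subsection{Additional Mechanism Design Notations and Concepts}

\begin{definition}
$F$ is \emph{regular} if $R$ is concave. It is \emph{MHR} if $h$ is non-decreasing in $q$. It is \emph{anti-MHR} if $h$ is non-increasing in $q$ and $v_L=0$. These classes are denoted $\Reg$, $\MHR$ and $\Anti$, and the class of all distributions is $\All$.
\end{definition}

We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $F$ is regular, then $\Pi^+\ge(1-1/n)\Pi^*$ \citep{BK-96}.
\item If $F$ is anti-MHR, then $U^+=U^*$ \citep{HR-08}.
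\item If $F$ is MHR, then it is regular, and $\psi\ge0$ on $(0,1/e]$ because $v(q)\ge h(q)\ln(1/q)$.
\end{enumerate}
The condition $v_L=0$ is needed for (F2). If values are $c$ plus a unit exponential, a free lottery has surplus $c+1$ while $U^+=1$. The surplus formula used by \citet{BCCF-26} instead sets $b=0$. If $b=0$ is imposed on all mechanisms, then (F2) holds for every $v_L$, and so do our results on $\Anti$ and $\Reg\cap\Anti$, with the same proofs.

\xhdr{Indirect Vickrey auctions.}
We use these auctions \citep{HR-08} in their direct form. Take a closed set $\cB\subseteq[0,1]$ containing $0$ and $1$, and a quantile $r\in\cB$. Buyers with quantile above $r$ are rejected, and buyers in the same component of $[0,1]\setminus\cB$ are treated as tied. The best remaining buyer wins, with ties broken uniformly. Thus $\int_0^qy$ equals $X$ on $\cB\cap[0,r]$, is affine on the gaps, and is constant after $r$. A larger $\cB$ corresponds to a finer bid space. The auction \emph{has reserve $v(r)$} if $b=0$. It \emph{has no reserve} if $r=1$ and the lowest type pays nothing, that is, $b=v_Ly(1)$.

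\section{Characterizing the Pareto Frontier}\label{sec:frontier}

We first describe the frontier, and then give one lemma for each of its branches. The welfare analysis rests on these two lemmas.

\subsection{General Distributions}

\begin{theorem}\label{thm:frontier}
For every $F$, the extreme points of the Pareto frontier include $(\Pi^+,U^+)$. They can be realized by indirect Vickrey auctions so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item For $U\le U^+$, the auction has a reserve $v(r)\le v(q_m)$. As $U$ increases, the reserve weakly decreases and $\cB$ weakly grows.
\item For $U\ge U^+$, the auction has no reserve. As $U$ increases, $\cB$ weakly shrinks.
\end{enumerate}
Every other point of the frontier is a mixture of two such auctions from the same branch.
\end{theorem}

The proof is in Appendix~\ref{app:frontier}.

\subsection{A Unified Framework for Bounding Welfare}

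Say that a payoff pair \emph{has weight $\lambda>0$} if it maximizes $\Pi+\lambda U=W+(\lambda-1)U$. A pair of weight $1$ has $W=\OPT$. For anti-MHR distributions so does every pair of weight $\lambda>1$, since SPA maximizes both $W$ and $U$.

\xhdr{The buyers' branch.} For $\beta>0$ define
\[
P_n(\beta)=1-\prod_{k=2}^n\frac k{k+\beta}.
\]

\begin{lemma}\label{lem:buyer}
Let $\lambda=1+1/\beta$ and let $M$ be the maximum of $\Pi+\lambda U$. For every $F$,
\[
\OPT\le M\cdot\frac{\beta+P_n(\beta)}{1+\beta}.
\]
\end{lemma}

\begin{proof}
Let $O_k$ be the expected maximum of $k$ values, with $O_0=0$. Run SPA among $k$ buyers chosen uniformly at random. Each participant's utility is her marginal contribution to welfare, so $W=O_k$ and $U=k(O_k-O_{k-1})$. Hence $O_k+\frac k\beta(O_k-O_{k-1})\le M$, or equivalently
\begin{equation}\label{eq:rec}
M-O_k\ge\frac k{k+\beta}(M-O_{k-1}).
\end{equation}
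Iterating over $k=1,\dots,n$ gives $M-\OPT\ge M(1-P_n(\beta))/(1+\beta)$.
\end{proof}

\begin{example}\label{ex:beta}
Let $v(q)=1-q^\beta$ and $\lambda=1+1/\beta$. Then $h=\beta q^\beta$, so the distribution is MHR. Since $\psi+\lambda h=1$, every mechanism has $\Pi+\lambda U=\int_0^1y\le1$, with equality if it always allocates. Thus $M=1$, and Lemma~\ref{lem:buyer} holds with equality. Solving for the revenue of SPA gives $\Pi^+=P_n(\beta)$. Mixtures of SPA and the free lottery realize all points of the line $\Pi+\lambda U=1$ with $0\le\Pi\le P_n(\beta)$. In particular $U^*=1/\lambda$.
\end{example}

\xhdr{The seller's branch.} The next lemma is proved in Appendix~\ref{app:frontier}.

\begin{lemma}\label{lem:seller}
Let $F$ be regular. A pair of weight $\lambda<1$ is realized by SPA with a reserve quantile $r\ge q_m$. Suppose $r<1$, scale values so that $R(r)=1-\lambda$, and put $a=\lambda/r$. Then $a\le1$, and the line $1-aq$ supports $R$ at $r$. In particular,
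\[
\OPT-W=\int_r^1wv\le L_a(r),\qquad\text{where }L_a(r)=\int_r^1w(q)\Big(\frac1q-a\Big)\dd q.
\]
\end{lemma}

We write $L=L_1$. The hard instances on this branch follow the line $1-q$ and end in an exponential tail. Below, $\ln_+=\max\{\ln,0\}$.

\begin{example}\label{ex:lomax}
For $s\in(0,1)$ let
\[
v_s(q)=\frac1{\max\{q,s\}}-1+\frac1s\ln_+\frac sq .
\]
Then $h_s=1/\max\{q,s\}$ and $\psi_s=-1+\frac1s\ln_+(s/q)$, so the distribution is regular and anti-MHR. Also $qv_s(q)\le1$. For $r\in[s,1)$, the function $\psi_s+rh_s$ is decreasing and vanishes at $r$. So SPA with reserve quantile $r$ has weight $r$. Its payoffs are
\[
\Pi_s(r)=N_s-X(r),\qquad U_s(r)=\int_0^r\frac{w(q)\dd q}{\max\{q,s\}}\le n\Big(1+\ln\frac1s\Big),
\]
where $N_s=\frac1s\int_0^sw(q)\ln(s/q)\dd q\in[w(s),n]$. For fixed $n$ and $r$, we have $U_s(r)\sim n\ln(1/s)$ as $s\to0$.
\end{example}

\section{The Kalai-Smorodinsky Solution}\label{sec:ks}

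\begin{definition}
The \emph{KS solution} is the point of the frontier with $\Pi/\Pi^*=U/U^*$. For a class $\mathcal C$ of distributions, $\rho_{\KS}(\mathcal C)$ is the infimum over $F\in\mathcal C$ of its ratio $W/\OPT$ with $n$ buyers.
\end{definition}

Each branch contributes one constant:
\[
\ell_n=\max_{0<r<1}\frac{X(r)}{n-X(r)}\cdot\frac{L(r)}{1+L(r)},\qquad
\kappa_n=\inf_{\beta>0}\frac{\beta+\frac{P_n(\beta)}{1+P_n(\beta)}}{\beta+P_n(\beta)}.
\]

\begin{theorem}\label{thm:ks}
The following hold for every $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item $\rho_{\KS}(\All)=\rho_{\KS}(\Anti)=1/2$.
\item $\rho_{\KS}(\Reg\cap\Anti)\ge\frac1{1+\ell_n}>\frac n{n+1}$. For all large $n$, the first inequality is tight up to an additive $e^{-n^{1/3}}$. Moreover,
\[
\frac1{1+\ell_n}=1-\frac1n+(1+o(1))\frac{\sqrt{2\ln n}}{n^{3/2}}.
\]
\item $\min\{\kappa_n,\frac1{1+\ell_n}\}\le\rho_{\KS}(\Reg)\le\rho_{\KS}(\MHR)\le\kappa_n+(1-1/e)^n$. The minimum equals $\kappa_n$ for $n\ge6$, and
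\[
\kappa_n=\frac12+\frac{\ln\ln n+O(1)}{2\ln n}.
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) show that the earlier bound $n/(n+1)$ has the right first-order term, is never tight for $n\geq 2$, and fails without regularity. Part (iii) shows that in large markets the distributions of Example~\ref{ex:beta} are essentially the worst regular ones.

Now suppose the seller has $\lceil\tau n\rceil$ identical units and the buyers have unit demand. For MHR values, \citet{BCCF-26} prove a guarantee $\Psi(\tau)$, which satisfies $\Psi(\tau)\le\frac{2-\ln\tau}{2-2\ln\tau}$, and leave its tightness open.

\begin{theorem}\label{thm:multi}
Fix $\tau\in(0,1/e)$. With $\lceil\tau n\rceil$ units, the worst-case welfare ratio of the KS solution over MHR distributions converges, as $n\to\infty$, to
\[
\Psi^*(\tau)=\min_{\beta>0}\frac{\beta+\frac{1-\tau^\beta}{2-\tau^\beta}}{\beta+1-\tau^\beta}>\frac{2-\ln\tau}{2-2\ln\tau}.
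\]
\end{theorem}

For example, at $\tau=0.1$ the guarantee rises from about $0.65$ to about $0.76$. Both theorems are proved in Appendix~\ref{app:ks}.

\section{The Nash Solution}\label{sec:nash}

We treat the two Nash solutions together.

\begin{definition}
For $\theta\ge1$, the \emph{$\theta$-Nash solution} is the payoff pair that maximizes $\Pi\cdot U^\theta$. Its worst-case ratio $W/\OPT$ over a class $\mathcal C$ is $\rho_\theta(\mathcal C)$.
\end{definition}

Each buyer receives $U/n$, so $\theta=n$ gives the Nash solution among all traders. The choice $\theta=1$ gives the cross-side Nash solution. Let
\[
Q(r)=\int_0^rw(q)\Big(\frac1r\ln\frac rq-1\Big)\dd q ,
\]
which is $\Pi_r(r)$ in Example~\ref{ex:lomax}, and define
\[
d_{n,\theta}=\max_{0<r\le1/2}\frac{rL(r)}{(r+\theta)Q(r)},\qquad
\nu_{n,\theta}=\inf_{\beta>0}\frac{\beta+\frac1{1+\theta}}{\beta+P_n(\beta)}.
\]

\begin{theorem}\label{thm:nash}
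The following hold for every $n\ge2$ and $\theta\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $\rho_\theta(\All)=\min\{\frac\theta{1+\theta},\nu_{n,\theta}\}$ and $\rho_\theta(\Anti)=\frac\theta{1+\theta}$.
\item $\rho_\theta(\Reg\cap\Anti)=\frac1{1+d_{n,\theta}}\ge\frac{n\theta}{1+n\theta}$.
\item $\min\{\frac{n\theta}{1+n\theta},\nu_{n,\theta}\}\le\rho_\theta(\Reg)\le\rho_\theta(\MHR)\le\nu_{n,\theta}$.
\end{enumerate}
\end{theorem}

To state the asymptotics, let $H_n=\sum_{k=1}^n1/k$ and
\[
E_1(c)=\int_c^\infty\frac{e^{-t}}t\dd t,\qquad
\mathrm{Ein}(c)=\int_0^c\frac{1-e^{-t}}t\dd t,\qquad
\gamma=\max_{c>0}\frac{c^2E_1(c)}{\mathrm{Ein}(c)}.
\]
Numerically $\gamma\approx0.316$. No proof depends on a numerical evaluation.

\begin{corollary}\label{cor:nash}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Over $\Reg\cap\Anti$, the Nash solution has ratio $1-(\gamma+o(1))/n^2$ and the cross-side Nash solution has ratio $1-(\gamma+o(1))/n$.
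\item For $n\ge4$, the Nash solution has ratio exactly $\nu_{n,n}$ over each of $\All$, $\Reg$ and $\MHR$. Moreover, $1/H_n\le\nu_{n,n}\le(1+o(1))/H_n$.
\item For $n\ge7$, the cross-side Nash solution has ratio exactly $\nu_{n,1}=\frac12+\frac{\ln\ln n+O(1)}{2\ln n}$ over $\Reg$ and $\MHR$. Over $\All$ its ratio is $1/2$ for every $n\ge2$.
\end{enumerate}
\end{corollary}

The contrast with KS has a simple cause. The Nash solution gives the buyers $n$ times the bargaining weight of the seller. This is costly when the buyers prefer a lottery, as under MHR. It is helpful when they prefer the efficient auction, as under anti-MHR. The proofs are in Appendix~\ref{app:nash}.

\appendix

\section{Proofs of Results in Section~\ref{sec:frontier}}\label{app:frontier}

\subsection{Preparations: Ironing at a Fixed Weight}

For $\lambda\ge0$ and $q\in[0,1]$ let
\[
R_\lambda(q)=\int_0^q(\psi+\lambda h)+\max\{\lambda-1,0\}\,v_L\,\mathbf 1\{q=1\}.
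\]
This function is upper semicontinuous. Let $\bar R_\lambda$ be its concave hull, $\cB_\lambda$ the closed set where the two agree, and $r_\lambda\in\cB_\lambda$ the largest maximizer of $R_\lambda$. Since $h\ge0$, the quantile $r_\lambda$ is non-decreasing in $\lambda$. We have $r_0=q_m$, and $r_\lambda=1$ for $\lambda\ge1$. Let $A_\lambda$ be the indirect Vickrey auction with parameters $(\cB_\lambda,r_\lambda)$, with a reserve if $\lambda<1$ and with none otherwise.

\begin{lemma}\label{lem:iron}
For $\lambda>0$, the auction $A_\lambda$ has weight $\lambda$. If $\lambda'$ lies between $\lambda$ and $1$, then $\cB_\lambda\subseteq\cB_{\lambda'}$.
\end{lemma}

\begin{proof}
Given a mechanism, write $y(q)=\mu([q,1])$ for a finite measure $\mu$ on $(0,1]$. The function $C(q)=\bar R_\lambda(\min\{q,r_\lambda\})$ is concave and non-decreasing, with $C(0)=0$ and $C\geq R_\lambda$. By \eqref{eq:payoffs} and the bounds on $b$,
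\begin{equation}\label{eq:iron}
\Pi+\lambda U\le\int R_\lambda\dd\mu\le\int C\dd\mu=\int_0^1yC'\le\int_0^1wC'.
\end{equation}
The last step uses $\int_0^qy\le X(q)$ and the fact that $C'$ is nonnegative and non-increasing. For $A_\lambda$, the first step is an equality by the choice of $b$. The second is an equality because $\mu$ is supported on $\cB_\lambda\cap[0,r_\lambda]$. The last is an equality because $C'$ is constant on each gap of $\cB_\lambda$ and zero after $r_\lambda$.

For the second claim we follow \citet{BCCF-26}. Write $R_{\lambda'}=tR_\lambda+(1-t)R_1$ with $t\in[0,1]$. Since $R_1(q)=\int_0^qv$ is concave, $t\bar R_\lambda+(1-t)R_1$ is a concave majorant of $R_{\lambda'}$. It agrees with $R_{\lambda'}$ on $\cB_\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frontier}}

The function $v$ is strictly decreasing outside the top atom, and $h=0$ on that atom. So an efficient mechanism has $y=w$ outside the atom, $b=0$ and $U=U^+$. Thus $(\Pi^+,U^+)$ is the only pair of weight $1$, and it is extreme. We realize it with $\cB=[0,1]$ and $r=1$.

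Let $z_\lambda$ be the payoff pair of $A_\lambda$. Its surplus is a subgradient of the convex function $\lambda\mapsto\max(\Pi+\lambda U)$, and hence is non-decreasing in $\lambda$. An extreme point $z$ of the frontier is either an endpoint of the segment of pairs of some weight, or an end of the frontier. Hence $z=\lim_jz_{\lambda_j}$ for a monotone sequence $\lambda_j\to\lambda\in[0,\infty]$. If its surplus is below $U^+$ then $\lambda<1$, and if it is above then $\lambda>1$.

By Lemma~\ref{lem:iron}, the sets $\cB_{\lambda_j}$ are eventually nested, so they have a Hausdorff limit $\cB$. Let $r=\lim_j r_{\lambda_j}\in\cB$. Assign to $z$ the auction $(\cB,r)$, with a reserve if $\lambda<1$ and with none otherwise. The cumulative allocations of $A_{\lambda_j}$ are concave and converge to that of this auction. Their derivatives $y_j\le n$ therefore converge almost everywhere to its allocation $y$. So $\int y_jv\to\int yv$ and $\int y_jh\to\int yh$.

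If $\lambda<1$, then $b=0$ throughout and the auction realizes $z$. If $\lambda>1$, monotonicity of each $y_j$ gives $y(1)\ge\limsup_j y_j(1)$. The auction then has the welfare of $z$ and at least its surplus. Since $z$ maximizes $W+(\lambda-1)U$, or $U$ when $\lambda=\infty$, the auction again realizes $z$.

If one extreme point has smaller surplus than another, its approximating weights are eventually smaller. So the monotonicity of $r_\lambda$ and $\cB_\lambda$ passes to the limit, which proves (i) and (ii). Any other frontier point is interior to a segment between two extreme points. These lie on the same branch because $(\Pi^+,U^+)$ is extreme. \qed

\subsection{Proof of Lemma~\ref{lem:seller}}

The function $R_\lambda'=(1-\lambda)\psi+\lambda v$ is non-increasing. It is positive on the top atom and strictly decreasing after it. Put $r=r_\lambda$. Equality in \eqref{eq:iron} forces $b=0$, $y=0$ after $r$, and $\int_0^qy=X(q)$ from the end of the atom to $r$. So the payoffs are those of SPA with reserve quantile $r$.

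If $r<1$, then $v(r)>0$ and the scaling is possible. Since $r$ maximizes $R_\lambda$, the number $-\lambda v(r)/(1-\lambda)=-a$ is a supergradient of $R$ at $r$. The corresponding line is $1-\lambda-a(q-r)=1-aq$. Finally, $0\le R(1)\le1-a$. \qed

\section{Welfare Analysis of the KS Solution}\label{app:ks}

If the common fraction $\Pi/\Pi^*=U/U^*$ is $1$, then $W=\Pi^*+U^*\ge\OPT$. Otherwise the KS solution has some weight $\lambda\in(0,\infty)$. We bound its welfare for $\lambda>1$ and for $\lambda<1$, and then give the hard instances.

\subsection{The Buyers' Branch}

For $p\ge0$ and $\beta>0$ let
\begin{equation}\label{eq:Phi}
\Phi(\beta,p)=\frac{\beta+\frac p{1+p}}{\beta+p}=\Big(1+\frac{p^2}{p+\beta(1+p)}\Big)^{-1}.
\end{equation}
The second form shows that $\Phi$ is decreasing in $p$.

\begin{lemma}\label{lem:ksbuyer}
For any $F$, if the KS solution has weight $\lambda=1+1/\beta$, then $W/\OPT\ge\Phi(\beta,P_n(\beta))$. In Example~\ref{ex:beta}, the KS solution has $W/\OPT\le\Phi(\beta,P_n(\beta))+(1-1/e)^n$.
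\end{lemma}

\begin{proof}
Scale values so that $\max(\Pi+\lambda U)=1$, and define $p$ by $\OPT=(\beta+p)/(1+\beta)$. Since $1\le\lambda\,\OPT$, we have $p\ge0$. Lemma~\ref{lem:buyer} gives $p\le P_n(\beta)$. Clearly $U^*\le1/\lambda$. Also $\OPT+U^+/\beta\le1$, so
\[
\Pi^*\ge\OPT-U^+\ge(1+\beta)\OPT-\beta=p.
\]
The KS solution is proportional to $(\Pi^*,U^*)$ and lies on the line $\Pi+\lambda U=1$. Therefore
\[
W=\frac{\Pi^*+U^*}{\Pi^*+\lambda U^*}\ge\frac{p+1/\lambda}{p+1}=\Phi(\beta,p)\,\OPT .
\]
The inequality holds because the first fraction increases in $\Pi^*$ and decreases in $U^*$. This proves the first claim.

In Example~\ref{ex:beta}, write $P=P_n(\beta)$. There $\psi\ge-\beta$, so (F3) gives
\[
\Pi^*-P=\int_0^1w\max\{-\psi,0\}\le\beta\int_{1/e}^1w=\beta(1-1/e)^n .
\]
Since $\Pi+\lambda U\le1$ and $U^*=1/\lambda$, the KS solution has $W\le g(\Pi^*)$, where $g(x)=(x+1/\lambda)/(x+1)$. For $x\ge0$ we have $0<g'(x)\le1/(1+\beta)$. Dividing by $\OPT=(\beta+P)/(1+\beta)$ gives $W/\OPT\le\Phi(\beta,P)+\frac\beta{\beta+P}(1-1/e)^n$.
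\end{proof}

\subsection{The Seller's Branch}

Let $J(r)=\int_r^1w(q)\dd q/q$, so that $L_a(r)+a=J(r)+aX(r)$.

\begin{lemma}\label{lem:ksseller}
If $F$ is regular and the KS solution has weight $\lambda<1$, then $\OPT-W\le\ell_nW$.
\end{lemma}

\begin{proof}
Use the notation and scaling of Lemma~\ref{lem:seller}. We may assume $r<1$. Put
\[
\Delta=\OPT-W,\qquad G=\Pi^*-\Pi=\int_{q_m}^rw\cdot(-\psi),\qquad D=G+a(1-r)^n .
\]

\xhdr{Step 1: Using fairness.}
After $r$ we have $h=v-\psi\ge v+a$. So $U^*-U\ge\int_r^1wh\ge\Delta+a(1-r)^n$. The KS condition says $G/\Pi=(U^*-U)/U$. Hence $G>0$ and $W\ge(\Pi/G)(\Delta+D)$, which gives
\begin{equation}\label{eq:ks1}
\frac\Delta W\le\frac G\Pi\cdot\frac\Delta{\Delta+D}.
\end{equation}

\xhdr{Step 2: Bounding $D$.}
On $(q_m,r)$, the function $-\psi$ is non-decreasing with values in $[0,a]$. Let its average there be $ta$, where $t\in[0,1]$. Since $w$ is decreasing, Chebyshev's integral inequality gives $G\le ta[(1-q_m)^n-(1-r)^n]$. So
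\[
D\le a\big[t(1-q_m)^n+(1-t)(1-r)^n\big]\le a .
\]
Moreover, since $a\le1$,
\[
R(q_m)=1-ar+ta(r-q_m)\ge t(1-q_m)+(1-t)(1-r).
\]
Thus $D\le a(1-q_m)^{n-1}R(q_m)$. As $\Pi^*=\int_0^{q_m}w\psi\ge w(q_m)R(q_m)$, we obtain $D\le a\Pi^*/n$.

\xhdr{Step 3: Reduction to two parameters.}
Define $r'\in(0,1)$ by $X(r')=G/D$. Then $(1-r')^n=a(1-r)^n/D\ge(1-r)^n$, so $r'\le r$. Step~2 gives $G/\Pi^*\le aX(r')/n$. The quantity $L_a(r)/(1-r)^n$ is the $w$-weighted average of a decreasing function over $[r,1]$, so it decreases in $r$. Hence
\[
\frac\Delta D\le\frac{(1-r')^n}a\cdot\frac{L_a(r)}{(1-r)^n}\le\frac{L_a(r')}a .
\]
Substituting in \eqref{eq:ks1}, with $\Pi=\Pi^*-G$, gives $\Delta/W\le\Gamma(a,r')$, where
\[
\Gamma(a,r)=\frac{aX(r)}{n-aX(r)}\cdot\frac{L_a(r)}{L_a(r)+a}.
\]

\xhdr{Step 4: The maximum of $\Gamma$ has $a=1$.}
We have $0<\Gamma\le\min\{aX,J\}/(n-1)$, so $\Gamma$ attains its maximum on $(0,1]\times(0,1)$. Suppose it does so with $a<1$. Put $T=J+aX$, so that $\Gamma=\frac{aX}{n-aX}(1-\frac aT)$. Setting the derivatives of $\ln\Gamma$ in $a$ and in $r$ to zero gives, respectively,
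\[
\frac n{n-aX}=\frac{a(T-aX)}{T(T-a)},\qquad
\frac n{n-aX}=\frac{a(X/r-aX)}{T(T-a)} .
\]
So $T=X/r$, which is at least $2-r$ because $n\ge2$. Then
\[
1<\frac n{n-aX}=\frac{a(1-ar)}{T-a}\le\frac{a(1-ar)}{2-r-a}\le1,
\]
where the last step is equivalent to $(1-a)(2-r-ar)\ge0$. This contradiction shows that $\max\Gamma=\max_r\Gamma(1,r)=\ell_n$.
\end{proof}

\subsection{A Hard Anti-MHR Instance}

\begin{lemma}\label{lem:anti}
For every $n\ge2$ and $\theta\geq 1$, we have $\rho_{\KS}(\Anti)\le\frac12$ and $\rho_\theta(\Anti)\le\frac\theta{1+\theta}$.
\end{lemma}

\begin{proof}
Fix $n$ and let $s\to0$. Put $K=\sqrt{\ln(1/s)}$ and
\[
v(q)=\frac{v_s(q)}K+\frac{e^2}{4s}\Big(\ln_+\frac sq\Big)^2 .
\]
Both summands have non-increasing $h$ and vanish at $q=1$, so the distribution is anti-MHR. The revenue curve of the second summand vanishes on $[s,1]$ and has maximum $1$, at $q=s/e^2$. Its $h$ has integral $e^2/2<4$.

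Take any mechanism and put $t=y(s)/n$. With $\mu$ as in Lemma~\ref{lem:iron}, we have $\mu((0,s))\le n(1-t)$. Therefore
\[
\Pi=\int R\dd\mu\le n(1-t)+\frac nK,\qquad U=\int_0^1yh\le n\Big(4+\frac1K\Big)+ntK .
\]
So the coordinates of the rescaled pair $(\Pi/n,U/(nK))$ sum to at most $1+o(1)$, uniformly over mechanisms. SPA has surplus at least $(1-o(1))nK$. With reserve quantile $s/e^2$, it has revenue at least $w(s)=(1-o(1))n$. Hence the rescaled payoff set, which is convex, contains points tending to $(0,1)$ and $(1,0)$.

Both solutions are invariant under rescaling the axes. So the rescaled KS solution tends to $(\frac12,\frac12)$, and the rescaled $\theta$-Nash solution tends to $(\frac1{1+\theta},\frac\theta{1+\theta})$. The claims follow, since $\Pi^*=o(nK)$ and $\OPT\ge(1-o(1))nK$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ks}}

The estimates on $\ell_n$ and $\kappa_n$ are Lemmas~\ref{lem:ell} and~\ref{lem:kappa} below.

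\xhdr{General and anti-MHR distributions.}
The lower bound is from \citet{BCCF-26}: mixing the two sides' ideal mechanisms equally shows that the KS fraction is at least $1/2$, and $\Pi^*+U^*\ge\OPT$. The upper bound is Lemma~\ref{lem:anti}.

\xhdr{Regular and anti-MHR distributions.}
Weights $\lambda\ge1$ cause no loss, so Lemma~\ref{lem:ksseller} gives the lower bound.

For tightness, let $n$ be large and let $r$ attain $\ell_n$. By Lemma~\ref{lem:ell}, $r\ge1/(2n)$ and $L(r)=\Omega(\sqrt{n/\ln n})$. Take Example~\ref{ex:lomax} with $s\le s_0=e^{-2n^{1/3}}<r$, and let $G_s=\Pi^*-\Pi_s(r)$. Since $N_s-X(s)\le\Pi^*\le N_s$, we have $X(r)-ns\le G_s\le X(r)$. By (F2), $U^*-U_s(r)=J(r)$. So SPA with reserve quantile $r$, which is Pareto-optimal, is the KS solution exactly when
\[
U_s(r)=\Pi_s(r)J(r)/G_s .
\]
At $s=s_0$ the left side is $O(n^{4/3})$, while the right side is at least $(w(s_0)-1)L(r)=\Omega(n^{3/2}/\sqrt{\ln n})$. As $s\to0$, the left side tends to infinity and the right side stays bounded. By continuity, equality holds for some $s<s_0$. For that $s$, using $X+J=1+L$,
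\[
\frac{\OPT-W}W=\frac{G_s}{\Pi_s(r)}\cdot\frac{L(r)}{G_s+J(r)}\ge\frac{X(r)-ns}{n-X(r)}\cdot\frac{L(r)}{1+L(r)}\ge\ell_n-2s_0 .
\]
Thus $W/\OPT\le\frac1{1+\ell_n}+2s_0\le\frac1{1+\ell_n}+e^{-n^{1/3}}$.

\xhdr{Regular distributions and MHR distributions.}
The chain of inequalities follows from Lemmas~\ref{lem:ksbuyer} and~\ref{lem:ksseller}. Since $P_n(1)=\frac{n-1}{n+1}$, we have $\kappa_n\le\frac{(3n-1)(n+1)}{4n^2}$. For $n\ge6$ this is at most $\frac n{n+1}<\frac1{1+\ell_n}$. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}

Let $m=\lceil\tau n\rceil<n$. Replace SPA by VCG, and put $X(q)=\mathbb E[\min\{m,\mathrm{Bin}(n,q)\}]$ and $w=X'$. Then $w$ is decreasing with $w(1)=0$, and every mechanism satisfies $\int_0^qy\le X(q)$. So \eqref{eq:payoffs} and Lemmas~\ref{lem:iron} and~\ref{lem:seller} hold as before. Since $\tau<1/e$,
\[
\delta:=\frac1m\int_{1/e}^1w\le\Pr[\mathrm{Bin}(n,1/e)<m]\to0 .
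\]
By (F3), a pair of weight $\lambda<1$ has reserve quantile at least $1/e$. As $v$ is non-increasing, it has $W\ge(1-\delta)\OPT$.

Let $\lambda=1+1/\beta$, and let $O_k$ now be the optimal welfare with $k$ buyers. VCG utilities are marginal contributions, so \eqref{eq:rec} still holds. Giving the units away gives $\lambda O_m\le M$, that is, $M-O_m\ge M/(1+\beta)$. Hence Lemma~\ref{lem:buyer} holds with $P_n$ replaced by
\[
P_{m,n}(\beta)=1-\prod_{k=m+1}^n\frac k{k+\beta}.
\]
In Example~\ref{ex:beta}, $M=m$ and all these steps are equalities. Measuring its payoffs per unit, the proof of Lemma~\ref{lem:ksbuyer} applies with $P_{m,n}$ for $P_n$ and $\delta$ for $(1-1/e)^n$. So the worst-case ratio lies between $\min\{\kappa,1-\delta\}$ and $\kappa+\delta$, where $\kappa=\inf_\beta\Phi(\beta,P_{m,n}(\beta))$.

We have $P_{m,n}(\beta)\le1-(m/n)^\beta\le1-\tau^\beta$, and $P_{m,n}(\beta)\to1-\tau^\beta$ for each $\beta$. Therefore $\kappa\to\inf_\beta\Phi(\beta,1-\tau^\beta)$. This infimum is attained, because the function is below $1$ and tends to $1$ at both ends. Finally, let $t=\ln(1/\tau)$ and $p=1-\tau^\beta$. Then $p\le\beta t$ and $p<1$, so
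\[
\frac{p^2}{p+\beta(1+p)}\le\frac{pt}{t+1+p}<\frac t{t+2}.
\]
By \eqref{eq:Phi}, $\Psi^*(\tau)>(2+t)/(2+2t)$. \qed

\section{Welfare Analysis of the Nash and Cross-Side Nash Solutions}\label{app:nash}

\subsection{Proof of Theorem~\ref{thm:nash}}

The function $\ln\Pi+\theta\ln U$ is strictly concave. So a positive payoff pair is the $\theta$-Nash solution exactly when it has weight $\lambda=\theta\Pi/U$. At the solution,
\begin{equation}\label{eq:foc}
M:=\Pi+\lambda U=(1+\theta)\Pi,\qquad W=(1+\theta/\lambda)\Pi .
\end{equation}

\xhdr{General and anti-MHR distributions.}
If $\lambda\le1$, then $\lambda\,\OPT\le\Pi^++\lambda U^+\le M=\lambda U(1+\theta)/\theta$. So $W\ge U\ge\frac\theta{1+\theta}\OPT$. If $\lambda=1+1/\beta$, then \eqref{eq:foc} gives $W=M(\beta+\frac1{1+\theta})/(1+\beta)$, and Lemma~\ref{lem:buyer} gives
\begin{equation}\label{eq:nu}
\frac W\OPT\ge\frac{\beta+\frac1{1+\theta}}{\beta+P_n(\beta)}\ge\nu_{n,\theta}.
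\end{equation}
For anti-MHR distributions this second case causes no loss. This proves the lower bounds in (i).

Since $P_n(\beta)\to1$ as $\beta\to\infty$, we have $\nu_{n,\theta}<1$. So its infimum may be restricted to those $\beta$ with $P_n(\beta)>\frac1{1+\theta}$. For such $\beta$, the point of the line $\Pi+\lambda U=1$ with $\Pi=\frac1{1+\theta}$ is feasible in Example~\ref{ex:beta}. It is the $\theta$-Nash solution, and the first inequality in \eqref{eq:nu} is an equality. Thus $\rho_\theta(\MHR)\le\nu_{n,\theta}$. Together with Lemma~\ref{lem:anti}, this proves (i) and the upper bound in (iii).

\xhdr{Regular distributions.}
Let $\lambda<1$. By Lemma~\ref{lem:seller} the reserve quantile is at least $q_m$, so $\Pi\ge\Pi^+$. By optimality and (F1), $\lambda(U^+-U)\le\Pi-\Pi^+\le\Pi/n$. Hence
\[
\OPT-W\le U^+-U\le\frac\Pi{n\lambda}=\frac U{n\theta}\le\frac W{n\theta}.
\]
With \eqref{eq:nu}, this completes (iii). It also shows that $\rho_\theta(\Reg\cap\Anti)\ge\frac{n\theta}{1+n\theta}$.

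\xhdr{Regular and anti-MHR distributions.}
Let $f(r)=\frac{rL(r)}{(r+\theta)Q(r)}$ for $r\in(0,1)$. There is no loss unless $\lambda<1$ and the reserve quantile satisfies $r<1$. In that case use the scaling of Lemma~\ref{lem:seller}, which also gives $r\ge\lambda$.

\xhdr{Step 1: The loss is at most $f(\lambda)W$.}
We have $v(r)=(1-\lambda)/r$ and $\psi(r^+)\le-\lambda/r$, so $h(r^+)\ge1/r$. The anti-MHR condition gives $h\ge1/r$ on $(0,r)$. Integrating, $R(ru)\ge u(1-\lambda+\ln\frac1u)$ for $u\in(0,1]$. Integration by parts gives $\Pi=w(r)R(r)-\int_0^rw'R$, so
\begin{equation}\label{eq:rev}
\frac\Pi{w(r)}\ge1-\lambda+\int_0^1k(r,u)\,u\Big(1-\lambda+\ln\frac1u\Big)\dd u,
\end{equation}
where
\[
k(r,u)=\frac{-rw'(ru)}{w(r)}=(n-1)\frac r{1-r}\Big(\frac{1-ru}{1-r}\Big)^{n-2}.
\]
Substituting $q=ru$ in Lemma~\ref{lem:seller} gives
\begin{equation}\label{eq:loss}
\frac{\OPT-W}{w(r)}\le\int_1^{1/r}\Big(\frac{1-ru}{1-r}\Big)^{n-1}\Big(\frac1u-\lambda\Big)\dd u .
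\end{equation}
The ratio $(1-ru)/(1-r)$ increases in $r$ for $u<1$ and decreases in $r$ for $u>1$. Also $1/u\ge\lambda$ for $u\le1/\lambda$. So lowering $r$ to $\lambda$ decreases the right side of \eqref{eq:rev} and increases the right side of \eqref{eq:loss}. At $r=\lambda$ these equal $Q(\lambda)/w(\lambda)$ and $L(\lambda)/w(\lambda)$, since both bounds are equalities for $v_\lambda$. Thus $(\OPT-W)/\Pi\le L(\lambda)/Q(\lambda)$. By \eqref{eq:foc}, $\OPT-W\le f(\lambda)W$.

\xhdr{Step 2: $f$ decreases on $[1/2,1)$.}
We have
\[
\frac{L(r)}{n(1-r)^{n+1}}=\int_0^1\frac{t^n\dd t}{1-(1-r)t},\qquad
\frac{Q(r)}{n(1-r)^n}=1+\int_0^1k(r,u)\,u\Big(1+\frac{\ln(1/u)}{1-r}\Big)\dd u .
\]
The first expression decreases in $r$ and the second increases. So $L(r)/((1-r)Q(r))$ decreases. The remaining factor $r(1-r)/(r+\theta)$ of $f$ decreases on $[1/2,1)$. Hence $f\le d_{n,\theta}$ on $(0,1)$, and $W\ge\OPT/(1+d_{n,\theta})$.

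\xhdr{Step 3: Tightness.}
Fix $r\le1/2$. Consider $v=v_r+\eta v_s$ with $s<r$ and $\eta\ge0$. Both $h$ and $\psi$ are linear in $v$, so this distribution is regular and anti-MHR. The function $\psi+rh$ vanishes at $r$, so SPA with reserve quantile $r$ has weight $r$. Its payoffs are
\[
\Pi=Q(r)+\eta\Pi_s(r),\qquad U=X(r)/r+\eta U_s(r).
\]
It is the $\theta$-Nash solution if $rU=\theta\Pi$, that is, if
\[
\eta=\frac{\theta Q(r)-X(r)}{rU_s(r)-\theta\Pi_s(r)} .
\]
Revenue is at least the reserve price times the probability of sale, so
\begin{equation}\label{eq:Q}
Q(r)\ge(1/r-1)X(r)\ge X(r).
\end{equation}
The numerator of $\eta$ is therefore nonnegative, and its denominator tends to $+\infty$ as $s\to0$. So $\eta\ge0$ for small $s$, and $\eta\to0$. Since $\Pi_s(r)$ stays bounded,
\[
\frac{\OPT-W}W=\frac{(1+\eta)L(r)}{(1+\theta/r)(Q(r)+\eta\Pi_s(r))}\longrightarrow f(r).
\]
Maximizing over $r$ completes (ii). \qed

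\subsection{Proof of Corollary~\ref{cor:nash}}

Taking $\beta=1$ gives $\nu_{n,n}\le\frac{n+2}{2n}$ and $\nu_{n,1}\le\frac{3(n+1)}{4n}$. These are at most $\frac n{n+1}$ for $n\ge4$ and $n\ge7$, respectively. Also $\nu_{n,1}\ge1/2$, since $P_n\le1$. The exact values now follow from Theorem~\ref{thm:nash}, and the estimates on $\nu$ are in Lemma~\ref{lem:kappa}.

For (i), put $r=c/n$. Integration by parts gives $Q(r)=\frac1r\int_0^rX(q)\frac{\dd q}q-X(r)$. Locally uniformly in $c>0$, we have $L(r)/n\to E_1(c)$ and $Q(r)/n\to\mathrm{Ein}(c)/c$. So $n\theta f(r)\to c^2E_1(c)/\mathrm{Ein}(c)$, uniformly in $\theta\ge1$. For $r\le1/2$, the bound $L(r)\le nE_1(c)$ and \eqref{eq:Q} give
\[
n\theta f(r)\le\frac{2c^2E_1(c)}{1-e^{-c}},
\]
which tends to $0$ as $c\to0$ and as $c\to\infty$. Hence $n\theta\,d_{n,\theta}\to\gamma$. \qed

\section{Estimates of the Constants}

\begin{lemma}\label{lem:ell}
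We have $\ell_n<1/n$ for $n\ge2$, and $n\ell_n=1-(1+o(1))\sqrt{2\ln n/n}$. For large $n$, every maximizer $r$ has $r\ge1/(2n)$ and $L(r)=\Omega(\sqrt{n/\ln n})$.
\end{lemma}

\begin{proof}
Put $z=(1-r)^n$, so that $nr\le\ln(1/z)\le nr/(1-r)$. The quantity $L(r)/z$ is the $w$-weighted average of $1/q-1$ over $[r,1]$, so it is at most $(1-r)/r$. The weighted average of $q$ is $r+\frac{1-r}{n+1}\le\frac{1+\ln(1/z)}n$. With Jensen's inequality we get
\begin{equation}\label{eq:L}
z\Big(\frac n{1+\ln(1/z)}-1\Big)\le L(r)\le\frac{nz}{\ln(1/z)} .
\end{equation}
The inequality $\Gamma(1,r)<1/n$ is equivalent to $L(r)(1-(n+1)z)<n-1+z$. This is clear if $z\ge\frac1{n+1}$. Otherwise \eqref{eq:L} gives $L(r)<1/\ln3<1$, and it holds again.

Next, $n\Gamma(1,r)=(1+O(1/n))\frac{1-z}{1+1/L(r)}$. Let $\varepsilon=\sqrt{\ln n/(2n)}$, so that $\ln(1/\varepsilon)\sim n\varepsilon^2$. At $z=\varepsilon$, \eqref{eq:L} gives $L\sim1/\varepsilon$. Thus $n\ell_n\ge1-(2+o(1))\varepsilon$.

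At a maximizer, therefore, $z+1/L\le(2+o(1))\varepsilon$. This gives the claimed bound on $L$, and also $nr\ge1-z\ge1/2$. It further gives $\ln(1/z)\ge(1-o(1))n\varepsilon^2$, so $1/L\ge(1-o(1))\varepsilon^2/z$ by \eqref{eq:L}. By the AM-GM inequality, $z+1/L\ge(2-o(1))\varepsilon$. Hence $n\ell_n=1-(2+o(1))\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Both $\kappa_n$ and $\nu_{n,1}$ equal $\frac12+\frac{\ln\ln n+O(1)}{2\ln n}$. Also $1/H_n\le\nu_{n,n}\le(1+o(1))/H_n$.
\end{lemma}

\begin{proof}
Write $H=H_n$, $P=P_n(\beta)$ and $z=1-P$. From $t-t^2/2\le\ln(1+t)\le t$ for $t\geq0$,
\begin{equation}\label{eq:z}
\beta(H-1)-\beta^2/2\le\ln(1/z)\le\beta(H-1).
\end{equation}
Let $x=(\ln H)/H$. Since $P/(1+P)\le1/2$, we have $\kappa_n\le\nu_{n,1}$. At $\beta=x$, \eqref{eq:z} gives $z=O(1/H)$. So
\[
2\nu_{n,1}-1\le\frac{\beta+z}{\beta+1-z}=x+O(1/H).
\]
Conversely, for every $\beta$,
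\[
2\Phi(\beta,P)-1=\frac{\beta+Pz/(1+P)}{\beta+P}\ge\frac{\beta+Pz/2}{\beta+P}\ge\frac{\beta+z/2}{\beta+1}\ge\frac{\beta+e^{-\beta H}/2}{\beta+1}.
\]
If $\beta\ge x$, this is at least $x/(1+x)$. The same holds if $\beta<x$, because the last numerator is always at least $(1+\ln(H/2))/H\ge x$. So $2\kappa_n-1\ge x-x^2=x-o(1/H)$. Since $H=\ln n+O(1)$, the first claim follows.

Finally, \eqref{eq:z} gives $P\le\beta(H-1)$, so $\nu_{n,n}\ge1/H$. At $\beta=n^{-1/2}$ it gives $P\sim\beta(H-1)$, while $\frac1{n+1}=o(\beta)$. So $\nu_{n,n}\le(1+o(1))/H$.
\end{proof}

\end{document}
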